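# Optimal coherence protection of a two-level system in a fluctuating environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We return to a scheme studied by [F. Quijandría and J. Twamley, arXiv:2302.03827], in which two detuned tones couple a qubit level to an auxiliary level that is $s$ times more sensitive to the same noise. Their simulations showed that it suppresses time-dependent dephasing. We determine how much protection *any* drive of this transition can give. For Ornstein-Uhlenbeck or telegraph noise of strength $b$ and correlation time $\tau$, and a mean-square drive amplitude $\Omega^2$, we prove a non-perturbative bound that holds for every waveform. For strong drives it limits the coherence time to $T_{\max}=(1+1/s)^2\tau\Omega^2/b^2$. The constant is exact: a single tone hopping between red and blue detuning approaches it. For slow Gaussian noise the two-tone scheme misses the limit by an unbounded factor, because at fixed power its coherence time stays finite as $\tau\to\infty$. We construct drives of the same mean power whose coherence time grows like $\tau$ up to logarithms. We also give a closed-form pulse with an explicit error bound that covers gates and inhomogeneous ensembles.

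## I. Introduction

Fluctuations of a qubit's frequency destroy the phase it stores. Dynamical decoupling (DD) averages them out by driving the qubit, either with pulses [1] or continuously [2,3]. When the qubit transition cannot be driven, one can instead dress one qubit level with an auxiliary level that responds to the noise with the opposite sign. This idea was developed for static broadening in Refs. [4,5], and a pulsed version appears in Ref. [6]. Quijandría and Twamley [7] applied the two-tone drive of Ref. [5] to time-dependent noise, and their simulations gave gains in coherence time of up to three orders of magnitude.

Less is known about the best protection that a given drive power allows. For Lorentzian noise, the golden rule suggests a coherence time of order $\tau\Omega^2/b^2$. Energy-constrained drives have been optimized to second order in the noise [8], and the relaxation time at dynamical sweet spots has been bounded at the same order [9]. Speed limits are known for first-order robustness to static errors [10]. The closest non-perturbative result is that of Khodjasteh, Erdélyi and Viola [11], who treat Gaussian noise and instantaneous $\pi$ pulses with a minimum spacing. They leave continuous control and telegraph noise as open directions. Second-order theory does not settle these cases, since in a slow bath higher orders can dominate the decay.

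In this work we bound the coherence for every waveform, to all orders in the noise. The bound, Eq. (8), has an exact constant for strong drives, Eq. (14). Up to a constant it also applies to DD on the qubit transition, Eq. (10). We then treat slow baths, where the new drives of Eqs. (18) and (21) outperform the two-tone scheme at equal mean power. Finally, we include gates and ensembles. All results are analytical.

## II. Protection through an auxiliary level revisited

The qubit consists of levels $|1\rangle$ and $|2\rangle$ of an emitter. The environment shifts $|2\rangle$ by $-\delta(t)$ and the auxiliary level $|3\rangle$ by $s\delta(t)$, with $s\ge1$. A drive on $|2\rangle\leftrightarrow|3\rangle$ leaves $|1\rangle$ untouched. In the rotating wave approximation the amplitudes $\psi=(\psi_2,\psi_3)$ obey

$$
i\dot\psi=[H(t)+\delta(t)V]\psi,\qquad V=\mathrm{diag}(-1,s). \tag{1}
$$

We allow any Hermitian $H(t)$ chosen in advance. Its diagonal entries are detunings and cost nothing. Its off-diagonal entry $g(t)$ is restricted only by

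$$
\frac1t\int_0^t|g|^2\,dt'\le\Omega^2 . \tag{2}
$$

For periodic drives this average is taken over a period.

Let $\mathbb E$ denote the noise average. We start from any unit vector $\psi_0$ and allow any rotation of $\{|2\rangle,|3\rangle\}$ before readout. The best Ramsey contrast is then

$$
C(t)=|\mathbb E\,\psi(t)| .
$$

The coherence time is the first time at which $C$ falls below $1/e$. For periodic drives we sample $C$ at the ends of periods.

The two-tone scheme of Refs. [5,7] uses $g=\sqrt2\,\Omega\cos\Delta t$ with

$$
J_0(z)=\frac{s-1}{s+1},\qquad z=2\sqrt2\,\Omega/\Delta . \tag{3}
$$

This removes the frequency shift at first and second order in $\delta$. For $s\gg1$ a shift of about $s\delta^3/\Omega^2$ remains [5].

We use the two noise models of Ref. [7]. Both are stationary, with $\mathbb E\,\delta(t)\delta(0)=b^2e^{-|t|/\tau}$. Ornstein-Uhlenbeck (OU) noise has the generator $L=(b^2\partial_\delta^2-\delta\partial_\delta)/\tau$. Random telegraph noise (RTN) jumps between $\pm b$ at the rate $1/2\tau$, so that $Lu(\delta)=[u(-\delta)-u(\delta)]/2\tau$.

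For vector functions of $\delta$ we write $\|u\|^2=\mathbb E|u|^2$. In this norm $L$ is self-adjoint, and $\mathcal E(u)=-\mathbb E\langle u|Lu\rangle$ equals

$$
\frac{b^2}{\tau}\|\partial_\delta u\|^2\quad\text{(OU)},\qquad \frac{|u(b)-u(-b)|^2}{4\tau}\quad\text{(RTN)}.
$$

Both models satisfy

$$
L\delta=-\delta/\tau,\qquad \tau\mathcal E(u)\ge\|u-\mathbb Eu\|^2,\qquad \mathbb E(\delta^2-b^2)^2\le2b^4 . \tag{4}
$$

The conditional average $f(t,\delta)=\mathbb E[\psi(t)\mid\delta(t)=\delta]$ obeys the exact stochastic Liouville equation [12],

$$
\dot f=-i(H+\delta V)f+Lf,\qquad\text{so that}\qquad \frac{d}{dt}\|f\|^2=-2\mathcal E(f). \tag{5}
$$

Since $C=|\mathbb Ef|\le\|f\|$, any decrease of $\|f\|$ is an irreversible loss of coherence.

## III. The limit of time-dependent noise correction

By Eq. (5), a drive avoids loss only by keeping $f$ independent of $\delta$. We show that finite power cannot do this, using the cross-term method of hypocoercivity [13].

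For later use, let $V$ be any Hermitian matrix whose nonzero eigenvalues have modulus at least one. Let $A$ be its pseudo-inverse, so that $\|A\|\le1$ and $\Pi=AV$ is a projector. Define

$$
m=\mathbb Ef,\qquad f_\perp=f-m,\qquad n=\mathbb E[\delta f]/b,\qquad r=\mathbb E[(\delta^2-b^2)f]/b .
$$

The Cauchy-Schwarz inequality and Eq. (4) give $|n|\le\|f_\perp\|$ and $|r|\le\sqrt2\,b\|f_\perp\|$. Equation (5) gives

$$
\dot m=-iHm-ibVn,\qquad \dot n=-iHn-ibVm-iVr-n/\tau .
$$

Now consider $j=-\mathrm{Im}\langle m|An\rangle$, which starts at zero and obeys $|j|\le\|f\|^2/2$. Its derivative is

$$
\frac{dj}{dt}=b|\Pi m|^2-b|\Pi n|^2-\mathrm{Re}\langle m|[H,A]n\rangle+\mathrm{Re}\langle m|\Pi r\rangle-\frac j\tau .
$$

We insert $|\Pi m|^2\ge\|\Pi f\|^2-\|f_\perp\|^2$ and set $\lambda(t)=\|[H(t),A]\|$. Because $2+\sqrt2<4$, we obtain

$$
\frac{dj}{dt}\ge b\|\Pi f\|^2-\Big(\lambda+4b+\frac1\tau\Big)\|f\|\,\|f_\perp\| . \tag{6}
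$$

### Driving the auxiliary transition

For Eq. (1) we have $A=\mathrm{diag}(-1,1/s)$, $\Pi=1$ and $\lambda=(1+1/s)|g|$. The detunings have dropped out. Put

$$
\Lambda=(1+1/s)\,\Omega,\qquad \nu(t)=\tau\mathcal E(f)/\|f\|^2 ,
$$

and let $\bar\nu$ be the average of $\nu$ over $[0,t]$. Then $\|f(t)\|=e^{-\bar\nu t/\tau}$ and $\|f_\perp\|\le\sqrt\nu\,\|f\|$. The ratio $J=j/\|f\|^2$ lies in $[-\tfrac12,\tfrac12]$, and Eqs. (5) and (6) give

$$
\dot J\ge b-\Big(\lambda+4b+\frac1\tau\Big)\sqrt\nu-\frac\nu\tau .
$$

Averaging over $[0,t]$, with the Cauchy-Schwarz inequality and Eq. (2), yields

$$
\frac1{2t}\ge b-\Big(\Lambda+4b+\frac1\tau\Big)\sqrt{\bar\nu}-\frac{\bar\nu}{\tau}. \tag{7}
$$

If $\bar\nu\le1$, we may replace $\bar\nu$ by $\sqrt{\bar\nu}$ in the last term and solve for it. If $\bar\nu>1$, the resulting inequality holds trivially. Hence, for **every waveform** and every $t\ge1/2b$,

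$$
\boxed{\;C(t)\le\exp\left[-\frac t\tau\left(\frac{b-1/2t}{\Lambda+4b+2/\tau}\right)^{2}\right].} \tag{8}
$$

In particular, $C(t)\ge1/e$ requires $t\le1/b+\tau(\Lambda+4b+2/\tau)^2/b^2$. For $\Omega\gg b,1/\tau$ this limit becomes

$$
T_{\max}=\frac{\tau\Lambda^2}{b^2}=\Big(1+\frac1s\Big)^2\,\frac{\tau\Omega^2}{b^2}. \tag{9}
$$

A larger $s$ permits a larger detuning at the same power, and one might expect it to help against fast noise [5]. For these noise models it does not raise the limit, since $T_{\max}$ decreases with $s$.

Equation (8) also survives any additional, independent frequency noise $\delta'(t)$. Conditioning on $\delta'$ adds $\delta'V$ to $H$, which leaves $\lambda$ unchanged. The bound therefore applies to each component of a $1/f$ spectrum built from independent fluctuators.

### Driving all three levels

Now let $H(t)$ be any Hamiltonian on the three levels, with mean-square operator norm at most $\Omega^2$. This includes DD on the qubit transition. We encode half of a Bell state $\mathcal B$ in any two-dimensional subspace, and decode at time $t$ with any quantum channel. Let $F\ge1/2$ be the resulting fidelity with $\mathcal B$.

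We apply Eq. (6) to the density matrix, with the Hilbert-Schmidt norm. The roles of $H$ and $V$ are played by the commutators with $H$ and $\mathrm{diag}(0,-1,s)$. Then $\lambda\le4\|H\|$, and $\Pi$ keeps the part that is off-diagonal in the emitter's levels.

Fix $t'\le t$. By the Markov property, the remaining evolution and the decoding act on $f(t',\delta)$ as a channel that depends only on $\delta$. Thus $F=\mathbb E\,\mathrm{tr}[W_\delta f(t',\delta)]$, where $W_\delta$ is the image of $\mathcal B$ under the adjoint channel. It obeys $0\le W_\delta\le1$ and $\mathrm{tr}\,W_\delta=3/2$.

The diagonal part $(1-\Pi)f$ is a separable state, so it contributes at most $1/2$ to $F$. It follows that $\|\Pi f(t')\|^2\ge\frac23(F-\frac12)^2$ for all $t'\le t$. Equations (4) and (5) also give $\int\|f_\perp\|^2dt'\le\tau/2$. Integrating Eq. (6), we find

$$
\Big(F-\frac12\Big)^2\le\frac3{4bt}+\frac{3(4\Omega+4b+1/\tau)}{b}\sqrt{\frac{\tau}{8t}} . \tag{10}
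$$

For $\Omega\gtrsim b,1/\tau$, no open-loop Hamiltonian control keeps $F$ a fixed margin above the classical value $1/2$ for longer than a constant times $\tau\Omega^2/b^2$.

## IV. Drives that approach the limit

We return to Eq. (1) and first take the drive strong at fixed $b$ and $\tau$.

### Strong driving

Consider $H(t)=\Omega H_1(\Omega t)$, with $H_1$ bounded, periodic and odd in time. The noiseless propagator $U_0$ is then even and periodic, and so is $\tilde V=U_0^\dagger VU_0$. In this subsection a bar denotes the period average. We assume that $\bar Vd=0$ for some unit vector $d$, and we start from $\psi_0=d$.

Set $\eta=1/\Omega$ and $\sigma=\Omega t$. In the frame of $U_0$, Eq. (5) reads $\partial_\sigma f=\eta(L-i\delta\tilde V)f$. Define

$$
K=\int_0^\sigma(\tilde V-\bar V),\qquad Q=\int_0^\sigma K,\qquad S=\int_0^\sigma\tilde VK .
$$

The matrix $K$ is odd and periodic, so $Q$ and $S$ are periodic. It is also Hermitian and traceless, so $K^2$ is a scalar $\kappa^2$. We try

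$$
f_{\rm a}=e^{-\gamma\eta^3\sigma}\big(d-i\eta\,\delta Kd+\eta^2f_2+\eta^3f_3\big),\qquad f_2=\Big(\frac{i\delta}{\tau}Q-\delta^2S\Big)d+h(\delta).
$$

This solves the equation at orders $\eta$ and $\eta^2$ for any $h$. At order $\eta^3$ we need

$$
\partial_\sigma f_3=\gamma d+(L-i\delta\tilde V)f_2 .
$$

The period average of the right side is $(L-i\delta\bar V)h+w(\delta)$, with $w$ a polynomial. Using $\mathbb E\delta^3=0$ and integrating by parts in $\sigma$,

$$
\mathbb Ew=\gamma d+\frac{b^2}\tau\overline{\tilde VQ}\,d=\gamma d+\frac{b^2}{\tau}\big(\bar V\bar Q-\overline{\kappa^2}\big)d .
$$

By Eq. (4), the kernel of the adjoint $L+i\delta\bar V$ consists of the constant vectors in $\ker\bar V$. The choice $\gamma=b^2\overline{\kappa^2}/\tau$ makes $w$ orthogonal to this kernel, so $w$ lies in the closure of the range of $L-i\delta\bar V$. Polynomials form a core for this operator, because they form one for $L$ and $\delta$ is $L$-bounded with relative bound zero. For any $\epsilon>0$ we can thus choose a polynomial $h$ that makes the period average smaller than $\epsilon$ in norm. We let $f_3$ be the periodic primitive of the remainder.

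The defect of $f_{\rm a}$ is then at most $\epsilon\eta^3+O(\eta^4)$. The evolution is a contraction, so $\|f-f_{\rm a}\|=O(\epsilon)+O(\eta)$ for $t=O(\Omega^2)$. Letting $\eta\to0$ and then $\epsilon\to0$, we obtain on this time scale

$$
C(t)-e^{-\Gamma t}\to0,\qquad \Gamma=\frac{b^2}{\tau}\,\overline{\Big|\int_0^t\tilde Vd\,dt'\Big|^2}. \tag{11}
$$

This is the rate that second-order theory [8] suggests, here established over the whole decay.

The two-tone drive belongs to this class after a shift by a quarter period. The traceless part of $\tilde V$ rotates through the angle $z(1-\cos\Delta t)$, and its Bessel expansion gives

$$
\Gamma T_{\max}=\frac{(s+1)^4z^2}{16s^2}\sum_{k\ge1}\frac{J_k(z)^2}{k^2}. \tag{12}
$$

This equals $1.86$ at $s=1$ and tends to one as $s\to\infty$.

To reach the limit for every $s$, we apply the red and blue tones in alternation. Let

$$
d=\frac{\sqrt s|2\rangle-|3\rangle}{\sqrt{s+1}},\qquad d_\perp=\frac{|2\rangle+\sqrt s|3\rangle}{\sqrt{s+1}},\qquad H=\varsigma(t)\,\omega\,|d_\perp\rangle\langle d_\perp| ,
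$$

with $\varsigma=\pm1$ and $\omega=\sqrt s\,\Lambda$. This is one tone of constant amplitude $|g|=\Omega$ and detuning $\pm(s-1)\Omega/\sqrt s$, with a phase jump of $\pi$ at each hop.

Since $Vd=-\sqrt s\,d_\perp$, we have $\tilde Vd=-\sqrt s\,e^{i\vartheta}d_\perp$, where $\vartheta=\omega\int_0^t\varsigma$. As in Ref. [14], we introduce the plane curve $\zeta=\omega\int_0^te^{i\vartheta}$. The condition $\bar Vd=0$ says that the curve closes, and Eq. (11) becomes $\Gamma T_{\max}=\overline{|\zeta|^2}$.

In the first half period we take $\varsigma=+,-,+,-,+$ for the durations

$$
\omega^{-1}\big(\alpha,\ \ \pi+2\alpha,\ \ 2\pi M+2\alpha,\ \ \pi+2\alpha,\ \ \alpha\big),\qquad\cos\alpha=\tfrac14, \tag{13}
$$

with $M$ a positive integer. The second half has the opposite signs, which makes the drive odd.

Each segment of the curve is an arc of unit radius with center $\zeta+i\varsigma e^{i\vartheta}$. The five centers are

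$$
i,\qquad i-2ie^{i\alpha},\qquad i(1-4\cos\alpha)=0,\qquad 2ie^{i\alpha},\qquad i .
$$

The half period ends with $e^{i\vartheta}=1$, so $\zeta=0$ and the curve closes. On the long arc $|\zeta|=1$. On the other arcs, whose lengths do not depend on $M$, $|\zeta|\le3$. Hence $\Gamma T_{\max}=1+O(1/M)$. Combining this with Eq. (8), for every $\theta>0$,

$$
\boxed{\;\lim_{\Omega\to\infty}\ \sup_{\rm drives}\ C(\theta T_{\max})=e^{-\theta}.} \tag{14}
$$

The same value results if the peak amplitude, rather than the mean square, is limited by $\Omega$.

### A guarantee at finite power

The limit above is not uniform in $\tau$. For slow baths we compare the true evolution with one in which $\delta$ is frozen.

Let $\varphi(t',\delta)$ solve Eq. (1) for each constant $\delta$, except at finitely many times where it may jump. Let it start at $\psi_0$ and end at a unit vector $\psi_1$ that is independent of $\delta$. We denote by $R$ the sum of the norms $\|\cdot\|$ of all jumps, including any at the two ends, and we put $G=\int_0^t\mathcal E(\varphi)\,dt'$.

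Between jumps, Eq. (5) gives

$$
\Big|\frac{d}{dt'}\mathbb E\langle\varphi|f\rangle\Big|=|\mathbb E\langle\varphi|Lf\rangle|\le\sqrt{\mathcal E(\varphi)\,\mathcal E(f)} .
$$

A jump changes the overlap by at most its norm. The final overlap $y=\mathrm{Re}\langle\psi_1|\mathbb E\psi(t)\rangle$ obeys $|y|\le C\le\|f\|$, so $\int\mathcal E(f)\,dt'\le(1-y^2)/2$. Therefore

$$
1-y\le R+\sqrt{G(1-y^2)/2}. \tag{15}
$$

The square root is at most $\sqrt{G(1-y)}\le(G+1-y)/2$, which leaves

$$
1-C\le1-y\le G+2R . \tag{16}
$$

### Ornstein-Uhlenbeck (OU) noise in a slow bath

We first show that the two-tone scheme saturates. Fix $\Omega$, $\Delta$ and $b$, and freeze $\delta$. The propagator over one period $P$ is unitary and analytic in $\delta$, so its eigenphases and eigenprojectors can be chosen analytic on the real line [15]. For $|\delta|\to\infty$ it approaches $e^{-i\delta VP}$, so neither eigenphase is constant. By the Riemann-Lebesgue lemma, the Gaussian average of its powers tends to zero.

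Thus $C<1/e$ at some period end $t_0$ for frozen noise. The same holds for all large $\tau$, since unfreezing the noise changes $\psi(t_0)$ by at most $s\int_0^{t_0}|\delta(t)-\delta(0)|dt$, whose mean vanishes as $\tau\to\infty$. **At fixed power the two-tone coherence time stays bounded as $\tau\to\infty$**, whereas $T_{\max}\propto\tau$. To do better we must cancel higher orders in $\delta$.

*A pulse that cancels the cubic shift.* We use a zero-area breather pulse of self-induced transparency [16], which returns the population to $|2\rangle$ for every detuning. We tune it so that its phase factor is a Padé approximant of the one to be removed.

Choose the period $T=\sqrt{12(s+1)}/\Omega$ and put $x=\delta T$. Until Eq. (20), we measure time from the middle of the period in units of $T/(s+1)$, so that $|t|\le(s+1)/2$. After removing the free phase of $|2\rangle$, Eq. (1) becomes

$$
i\dot p=gq,\qquad i\dot q=xq+gp . \tag{17}
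$$

The drive in each period is

$$
g=\dot\vartheta,\qquad\vartheta=2\arctan\frac{\sqrt3\,\sin\sqrt3t}{\cosh3t}. \tag{18}
$$

To solve Eq. (17), let $Z=\cosh3t+i\sqrt3\sin\sqrt3t$, so that $2\dot Z/Z=\rho+ig$ with $\rho$ real. The identities $\ddot Z=3Z+6Z^*$ and $\mathrm{Re}(\ddot ZZ^*)=|\dot Z|^2$ give

$$
\dot\rho=g^2,\qquad\dot g+\rho g=-12\sin\vartheta .
$$

Substitution then verifies the solution

$$
p=x^2+i\rho x-12\cos\vartheta,\qquad q=-gx+12i\sin\vartheta .
$$

From the form of $Z$ we also have

$$
\rho^2+g^2\le36,\qquad|g|\le12\,\mathrm{sech}\,3t,\qquad|\sin\vartheta|\le2\sqrt3\,\mathrm{sech}\,3t .
$$

As $\rho$ runs from $-6$ to $6$, the pulse energy is $\int g^2=12$. With our choice of $T$ this satisfies Eq. (2).

Put $\mathcal N=x^2-6ix-12$. On the whole time axis, the unit vector $u=(p,q)/\mathcal N$ goes from $|2\rangle$ to $e^{-i\Phi}|2\rangle$, where

$$
\Phi=2\arg(12-x^2+6ix),\qquad 1-\Phi'=\frac{x^4}{144+12x^2+x^4}. \tag{19}
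$$

The free phase per period is $x$, so the residual phase is at most $|x|^5/720$.

In Eq. (16) we take $\varphi=e^{ix\xi}v$ within each period, with $\xi=t/(s+1)$ and $v=e^{ix/2}u$. We reset it to $|2\rangle$ between periods. The omitted pulse tails change $u$ by at most their area, which is at most $16e^{-3(s+1)/2}$. With $\beta=bT$, the jumps per period therefore total at most

$$
\sqrt{945}\,\beta^5/720+16e^{-3(s+1)/2}.
$$

It remains to bound

$$
|\partial_x\varphi|^2=\xi^2+2\xi\,\mathrm{Im}\langle v|\partial_xv\rangle+|\partial_xv|^2 .
$$

We have $|(p,q)|=|\mathcal N|$ and $|\partial_x(p,q)|^2\le4x^2+36=|\partial_x\mathcal N|^2$. So the unit vector $(p,q)/|\mathcal N|$ has an $x$ derivative of norm at most $\Phi'/2$. It differs from $v$ by the factor $-e^{i(x-\Phi)/2}$, and hence $|\partial_xv|\le1/2$.

By Eq. (17), $\mathrm{Im}\langle v|\partial_xv\rangle$ has the time derivative $-|u_3|^2$, and consequently $\int_{\mathbb R}|u_3|^2dt=\Phi'$. Integrating by parts, the period average of the middle term is $\int(\xi^2-\frac14)|u_3|^2dt$ over the period. Extending this integral to $\mathbb R$ can only increase it. Moreover,

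$$
|u_3|^2=\frac{g^2x^2+144\sin^2\vartheta}{x^4+12x^2+144}\le12\,\mathrm{sech}^23t ,
$$

so $\int t^2|u_3|^2dt\le2\pi^2/27$. The period average of $|\partial_x\varphi|^2$ is thus at most

$$
\frac1{12}+\frac{x^4}{576}+\frac{2\pi^2}{27(s+1)^2}.
$$

For $s\ge10$ and $\beta\le1$, its noise average is below $1/10$. Restoring units, at the end of every period,

$$
\boxed{\;1-C(t)\le\frac{\beta^2}{10}\,\frac t\tau+\Big(\frac{\beta^5}{11}+32e^{-3(s+1)/2}\Big)\frac tT ,\qquad\beta^2=\frac{12(s+1)b^2}{\Omega^2}.} \tag{20}
$$

For orientation, we compare this with a motional-narrowing *estimate* for the two-tone scheme, which is not a proved bound. The shift $s\delta^3/\Omega^2$ has the integrated autocorrelation $11s^2b^6\tau/\Omega^4$, giving a decay rate of about $11b^2\tau\beta^4/144$. For $s\ge20$ and equal mean power:

| $b\tau$ | $\beta$ | Two-tone rate (estimate) | Loss rate in Eq. (20) (upper bound) |
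|---|---|---|---|
| 19, as in Ref. [7] | 0.2 | $0.044/\tau$ | $0.0068/\tau$ |
| 100 | 0.1 | $0.076/\tau$ | $0.002/\tau$ |

Departing from Eq. (3) to cancel the part of $\delta^3$ correlated with $\delta$ would lower the estimates by a factor $11/2$.

*Pulses for arbitrarily slow baths.* Any fixed periodic drive eventually saturates by the argument above, so the order of cancellation must grow with $\tau$. We combine mapping to the auxiliary level [6] with the iterated inversion pulses of Tycko and Pines [17].

Split $\delta V$ into $\delta(s-1)/2$ and a traceless part. Omitting the former, a pulse has a propagator in $SU(2)$ with first column $(a,c)$. For a resonant square $\pi$ pulse of duration $t_\pi$, set $\mu=(s+1)\delta/2|g|$. Then

$$
|a|^2=\frac{\mu^2+\cos^2\big(\frac\pi2\sqrt{1+\mu^2}\big)}{1+\mu^2}\le\mu^2 .
$$

Replace a pulse by five copies with drive phases $(0,0,2,1,2)\pi/3$. The new diagonal element $a'$ is a sum over paths in which one, three or five of the copies fail to flip the state. The terms with one failure cancel:

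$$
|c|^4\big[a(e^{-i\pi}+e^{-i\pi/3}+e^{i\pi/3})+a^*(e^{-i\pi}+1)\big]=0 .
$$

Hence $|a'|\le10|a|^3|c|^2+|a|^5\le10|a|^3$. After $k$ iterations we have $5^k$ pulses, with propagator $U$ and $\sqrt{10}\,|a|\le(\sqrt{10}\,|\mu|)^N$, where $N=3^k$.

One period of the drive is

$$
\text{a dark interval of length }(s-1)5^kt_\pi,\ \text{followed by }U\text{ twice}. \tag{21}
$$

The dark interval exactly cancels the omitted phase. Since $U^2=-1+2(\mathrm{Re}\,a)U$, one period maps $|2\rangle$ to $-|2\rangle$ with an error of at most $2|a|$.

Equation (2) holds with $|g|=\Omega\sqrt{(s+1)/2}$. In terms of $\varepsilon=b\sqrt{5(s+1)}/\Omega$, we then have $\sqrt{10}\,\mu=\varepsilon\delta/b$. The period $T=(s+1)5^kt_\pi$ obeys $bT=\pi5^k\varepsilon/\sqrt{10}\le5^k\varepsilon$.

Let $\phi$ be the frozen solution that restarts from $\pm|2\rangle$ in each period. At a time $t'$ after the restart, $|\partial_\delta\phi|\le t'$. This is clear in the dark interval. During the pulses, the bound from the overall phase falls at the rate $(s-1)/2$, while the traceless part adds at most the rate $(s+1)/2$.

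In Eq. (16) we take $\varphi=\chi\phi$, where the cutoff $\chi=\max(0,1-\varepsilon\delta^2/b^2)$ discards rare large values of $\delta$. On its support $\varepsilon|\delta|/b\le\sqrt\varepsilon$. It also obeys $\|1-\chi\|\le\sqrt3\,\varepsilon$ and $b\|\chi'\|\le2\varepsilon$. Therefore

$$
G\le\Big(\frac{25^k}3+4\Big)\varepsilon^2\frac t\tau,\qquad 2R\le7\varepsilon+\frac{4bt}{\pi5^k}\,\varepsilon^{N/2-1}.
$$

Assume $\varepsilon\le1/25$ and $b\tau\ge1$, and put $\ell=\ln(b\tau)/\ln(1/\varepsilon)$. We choose the smallest $k$ with $N\ge6+2\ell$. Then $k\ge2$, $\varepsilon^{N/2-1}\le\varepsilon^2/b\tau$ and $25^k<(18+6\ell)^3$. Equation (16) becomes

$$
1-C\le7\varepsilon+0.34\cdot25^k\varepsilon^2\,t/\tau .
$$

Thus $C>1/e$ at every period end up to

$$
\boxed{\;t=\frac{\tau\Omega^2}{5(s+1)(18+6\ell)^3\,b^2}.} \tag{22}
$$

At fixed $\Omega$, $b$ and $s$, this grows like $\tau/\ln^3(b\tau)$. It meets the universal limit up to the logarithm and a factor depending on $s$, and it exceeds the two-tone coherence time by an unbounded factor. If $\Omega/b$ grows like any positive power of $b\tau$, then $\ell$ stays bounded and the logarithm disappears.

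### Random telegraph noise (RTN)

Here $\delta$ takes only two values, and one tone suffices. Take $g=\Omega$, $H_{22}=0$ and $H_{33}=(1-s)E$, with $E=-\sqrt{b^2+\Omega^2/s}$. The matrices $H\pm bV$ then share the eigenvalue $E$, with eigenvectors $(\Omega,E\pm b)$. The angle $\Theta$ between them obeys $\tan\Theta=2b/\Lambda$.

We let $\varphi$ be these normalized eigenvectors times $e^{-iEt}$, and start and end on their bisector. Then

$$
G=\frac t\tau\sin^2\frac\Theta2\le\frac t{T_{\max}},\qquad R\le\frac{2b}\Lambda .
$$

Setting $y=1/e$ in Eq. (15) shows that the coherence time is at least $[0.92-O(b/\Lambda)]\,T_{\max}$, uniformly in $\tau$. Once $\Omega\gg b,1/\tau$, this drive is asymptotically within eight percent of the best possible, however slow the bath is.

## V. Compatibility with single-qubit gates and ensembles

The breather drive returns the qubit to its bare levels after each period, up to the error bounded above. We can therefore insert gates between periods.

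Equation (16) holds equally for the three-level state. During storage we use the reference $c_1|1\rangle+c_2\varphi$, for which $G$ and $R$ are no larger than before. During a gate of duration $t_g$ on $\{|1\rangle,|2\rangle\}$, we use the frozen solution, which obeys $|\partial_\delta\varphi|\le t_g$ and ends within $|\delta|t_g$ of the ideal state. The fidelity of the output state is at least $y^2$. For any input and any sequence of single-qubit gates, one minus the square root of the fidelity is thus bounded by Eq. (20) plus

$$
2bt_g+b^2t_g^3/\tau\quad\text{per gate}.
$$

Reference [7] anticipated that spatial and temporal noise could be suppressed together. For the breather drive this follows at once. Give each emitter a static Gaussian offset $\delta_0$ of variance $b_0^2$, apply Eq. (16) with $\varphi(t,\delta_0+\delta)$, and average over $\delta_0$. The target state is the same for all emitters. Equation (20) then holds for the ensemble with $\beta^5$ replaced by $\beta_{\rm tot}^5$, provided that $\beta_{\rm tot}=T\sqrt{b^2+b_0^2}\le1$.

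## Conclusions

We have shown that drive power sets an exact limit on protection through an auxiliary level. For both OU noise and RTN, the best coherence time under strong driving is $(1+1/s)^2\tau\Omega^2/b^2$. The two-tone scheme approaches this value when $s$ is large and the drive is strong enough for the given $\tau$. In a slow Gaussian bath it saturates, whereas suitable pulses of equal mean power keep the coherence time growing almost linearly with $\tau$.

For slow OU noise our upper and lower bounds still differ by a factor of order $s(1+\ell)^3$, and we do not know whether this gap can be closed. The pulsed drives also need peak amplitudes of order $\sqrt s\,\Omega$. Like Ref. [7], we have treated the noise as classical and the controls as ideal, and we have neglected relaxation. Measurement and engineered dissipation lie outside our bounds and are possible routes past them.
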